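\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ternary forms with a specific support]{Minimality and uniqueness for ternary forms with a specific support, in every subgeneric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\dots,L_r$ be specific linear forms in three variables, with maximal Kruskal's ranks. We prove that, for general coefficients, the expression $\lambda_1L_1^d+\dots+\lambda_rL_r^d$ is minimal and unique whenever $3r<\binom{d+2}2$, apart from the classical exception $(d,r)=(6,9)$. This covers all degrees and all subgeneric ranks. The known criteria for specific linear forms stop, asymptotically, at three quarters of the generic rank; beyond them, only degrees $8$ and $9$ had been treated. We also bound from below the codimension of the set of bad coefficients. The proof shows that a family of alternative decompositions is isotropic for the Hessian of a singular curve.
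\end{abstract}

\maketitle

\section{Introduction}

Consider a complex form of degree $d$ in three variables, given together with a Waring expression
$$F=\lambda_1L_1^d+\dots+\lambda_rL_r^d,\qquad \lambda_i\ne0 .$$
The linear forms $L_i$ define a set $A$ of $r$ points in $\Pj^2$, the \emph{support} of the expression. One wants to know whether $F$ has any other expression of length at most $r$. If it has none, then $F$ has rank $r$ and is \emph{identifiable}.

Put $N_d=\binom{d+2}2$. By the Alexander--Hirschowitz theorem \cite{AH}, the generic rank is $\lceil N_d/3\rceil$ for $d\neq2,4$. We call $r$ \emph{subgeneric} if $3r<N_d$. When $r$ is subgeneric and \emph{both} the support and the coefficients are general, $F$ is identifiable, except for $(d,r)=(6,9)$; see \cite{Ba05,CC,COVa}. This theorem provides no way to recognize a good support.

For a specific support, the standard tools are Kruskal's criterion \cite{Kr} and its refinements \cite{COVb,Ba19,MO}. For ternary forms their sharp version is due to Angelini and Chiantini \cite{AC1} (Theorem \ref{range} below). It reaches $r=d^2/8+O(d)$, while the generic rank is $d^2/6+O(d)$. Just above this range, even the span of general powers contains non-identifiable forms with all $\lambda_i\neq0$. Thus the most that a condition on $A$ can guarantee is that the bad coefficients lie in a proper closed subset $\Theta_A$. Angelini and Chiantini obtained statements of this type, under assumptions on the Kruskal's ranks of $A$, for $(d,r)=(8,14)$ in \cite{AC1} and for $(d,r)=(9,18)$ in \cite{AC2}. Their method lists the possible Hilbert functions of the union of two decompositions and studies each one by liaison, so it has to be carried out anew in each degree.

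We prove such a statement in all degrees and all subgeneric ranks (Theorem \ref{main}):
\begin{quote}
\emph{If $A$ has maximal Kruskal's ranks, $3r<N_d$ and $(d,r)\ne(6,9)$, then the general form with support $A$ is identifiable of rank $r$.}
\end{quote}
The hypothesis only says that no $3$ points of $A$ are on a line, no $6$ on a conic, no $10$ on a cubic, and so on, and that $A$ has maximal Hilbert function. No condition of Terracini type on the tangent spaces is needed. The theorem contains the generic identifiability of ternary forms, and it replaces the generality of the support by explicit determinantal conditions. We also prove that $\Theta_A$ has codimension greater than $k$ when $3r+k<N_{d-2k-3}$ (Theorem \ref{codim}). We do not obtain equations for $\Theta_A$, so we do not give an efficient test for an arbitrary given vector of coefficients.

The idea is the following. If the general form with support $A$ has a second decomposition, we find a set $B$ of $n$ points which moves with at least $n-1$ parameters, out of the $2n$ available. By Terracini's lemma, some curve through $A$ is singular along $B$. The motions of $B$ are isotropic for the Hessian of this curve, so they form an almost maximal isotropic subspace. If the curve has degree at most $d-3$, they are isotropic also for all cubic multiples of the Hessian. This forces the points to run along fixed curves, which the Kruskal's ranks forbid. The last $d$ subgeneric ranks need a finer argument, based on a vector bundle of rank two.

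Several ingredients have precedents. Differentiating a family of singular curves is a classical device, used for instance in \cite{EL}. Hessians at the points of a decomposition appear in the criterion of \cite{COV14}. The Serre construction was applied to Waring decompositions in \cite{AC3}. Lemma \ref{vertex} is a version of the degree bounds for central and internal zonotopal spaces \cite{HR}.

Section \ref{sec:prel} collects the tools. Section \ref{sec:fam} studies families of decompositions disjoint from $A$. Section \ref{sec:sub} excludes large families in every subgeneric rank. Section \ref{sec:int} treats decompositions that meet $A$ and concludes the proofs. Section \ref{sec:ex} contains an effective version and examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $R=\C[x_0,x_1,x_2]$ and $N_t=\dim R_t$. For $a,b\geq0$ we have
\begin{equation}\label{N}
N_{a+b}=N_a+N_b+ab-1 .
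\end{equation}
The forms to be decomposed are seen as elements of the dual space $R_d^*$. The $d$-th power corresponding to a point $P$ is then the evaluation $\varepsilon_P$. We choose coordinates so that all points under consideration lie in the chart $x_0=1$, where we compute values, gradients and Hessians.

For a finite set $A$, we write $\langle A\rangle_d\subset R_d^*$ for the vector space spanned by the $\varepsilon_P$ with $P\in A$, and $2A$ for the union of the double points supported at $A$. We use the same letter for a curve and its equation. If $C\in R_c$ and $F\in R_d^*$, we define $C\cdot F\in R^*_{d-c}$ by $(C\cdot F)(f)=F(Cf)$. Thus $C\cdot\varepsilon_P=C(P)\varepsilon_P$.

\begin{defn}
The \emph{bad locus} $\Theta_A\subset\langle A\rangle_d$ is the closure of the set of forms that have an expression of length at most $|A|$, with distinct points and non-zero coefficients, whose support is not contained in $A$.
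\end{defn}

\subsection{The Hilbert function}
For a finite scheme $Z\subset\Pj^2$, let $I_Z(t)$ be the part of degree $t$ of its ideal, and $h_Z(t)=N_t-\dim I_Z(t)$. We say that $Z$ is \emph{independent in degree $t$} if $h_Z(t)$ equals the length of $Z$.

\begin{rem}\label{hilb}
We use two standard facts.
\begin{enumerate}[(i)]
\item For $t\geq0$, $h_Z$ increases strictly until it reaches the length of $Z$.
\item The difference $\dim I_Z(t)-\dim I_Z(t-1)$ is the dimension of the restriction of $I_Z(t)$ to a line missing $Z$. Hence it increases strictly once it is positive. If it equals $t+1$, then $Z$ is independent in degree $t$.
\end{enumerate}
\end{rem}

\subsection{Kruskal's ranks}
\begin{defn}
A finite set $A\subset\Pj^2$ has \emph{maximal Kruskal's ranks} if, for every $t$, every subset of at most $N_t$ points of $A$ is independent in degree $t$.
\end{defn}

It suffices to check this up to the first $t$ with $N_t\geq|A|$. The property passes to subsets, and it implies:
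\begin{itemize}
\item[(K)] \emph{a subset of $A$ that lies on a curve of degree $t$ has fewer than $N_t$ points and is independent in degree $t$.}
\end{itemize}
\emph{From now on, $A$ is a set of $r$ points with maximal Kruskal's ranks.}

\begin{thm}[{\cite[Section 3]{AC1}}]\label{range}
Assume that $d=2m$ and $r\le N_m-2$, or that $d=2m+1$ and $r\le N_m+\lfloor m/2\rfloor$. Then every form of degree $d$ with support $A$ is identifiable of rank $r$.
\end{thm}

For $d\le7$, this covers all subgeneric ranks except $(d,r)=(6,9)$.

\begin{lem}\label{oncurve}
Let $C$ be a curve of degree $c$ that divides a non-zero element of $I_A(d)$.
\begin{enumerate}[(i)]
\item The kernel of $F\mapsto C\cdot F$ on $\langle A\rangle_d$ is $\langle A\cap C\rangle_d$.
\item If $B\subset C\setminus A$ is independent in degree $d-c-1$, then $\langle A\rangle_d\cap\langle B\rangle_d=0$.
\end{enumerate}
\end{lem}
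\begin{proof}
By (K), $A\setminus C$ is independent in degree $d-c$. This gives (i). So a form $F$ in the intersection in (ii) lies in $\langle A\cap C\rangle_d$. Fix $P\in A\cap C$. By (K), some $f\in R_c$ vanishes at all points of $A\cap C$ except $P$. By Remark \ref{hilb}(i), some $g\in I_B(d-c)$ does not vanish at $P$. Since $F(fg)=0$, the coefficient of $\varepsilon_P$ in $F$ is zero.
\end{proof}

\subsection{The Cayley--Bacharach property}\label{serre}
Suppose that a finite set $Z$ carries a relation $\sum_{P\in Z}m_P\varepsilon_P=0$ in $R_d^*$, with all $m_P\neq0$. Then every form of degree $d$ that vanishes at all points of $Z$ but one vanishes on $Z$. By the Serre construction (\cite{GH}, \cite[Theorem 5.1.1]{HL}), there are a vector bundle $E$ of rank two and a section $s$ with zero scheme $Z$, which give an exact sequence
$$0\to\mathcal O\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge\ }\mathcal I_Z(d+3)\to0 .$$
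Here $c_1(E)=d+3$ and $c_2(E)=|Z|$. For $t\le d+2$, each $f\in I_Z(t)$ can be written as $f=s\wedge s_f$ for a unique $s_f\in H^0(E(t-d-3))$. The two components of $s$ are local coordinates at each $P\in Z$. Hence \emph{$f$ is singular at $P$ if and only if $s_f(P)=0$}.

\subsection{Vectors of minimal support}
\begin{lem}\label{vertex}
Let $M\subset\C^n$ be a subspace of dimension $\kappa\ge1$, contained in no coordinate hyperplane. Let $k\ge-1$, and let $f\ne0$ be a homogeneous polynomial on $M$ with $\deg f\ge n-\kappa-k$. Then there is $m\in M\setminus\{0\}$, whose support is minimal under inclusion, such that
$$\deg f-\mult_mf\ \ge\ |\supp m|-1-k .$$
\end{lem}
\begin{proof}
The case $\kappa=1$ is clear. Let $\kappa\ge2$ and write $\deg f=n-\kappa-k+x$, with $x\geq0$. For each hyperplane $\Pi\subset M$ cut out by a coordinate, let $n_\Pi$ be the number of coordinates vanishing on $\Pi$, and let $a_\Pi$ be the order of $f$ along $\Pi$. If $a_\Pi\ge n_\Pi+x$ for all $\Pi$, then $\deg f\ge n+x$, which is false. So $a_\Pi\le n_\Pi+x-1$ for some $\Pi$.

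Divide $f$ by the $a_\Pi$-th power of an equation of $\Pi$, and restrict to $\Pi$. We get $f'\neq0$ of degree at least $(n-n_\Pi)-(\kappa-1)-k$. For $m\in\Pi$ we have $\deg f-\mult_mf\ge\deg f'-\mult_mf'$. Conclude by induction, applied to $\Pi\subset\C^{n-n_\Pi}$.
\end{proof}

\section{Families of decompositions}\label{sec:fam}

\begin{defn}
A \emph{family over $A$}, of degree $d$ and length $n\ge1$, is given by a smooth irreducible variety $U$, an ordered set $B=B(u)$ of $n$ distinct points outside $A$, and non-zero coefficients $\mu_b(u)$, depending algebraically on $u\in U$, such that
$$F(u)=\sum_{b\in B}\mu_b\,\varepsilon_b\in\langle A\rangle_d .$$
The \emph{size} of the family is $\dim F(U)$. The family is \emph{simple} if, for general $u$, the space
$$M(B)=\Big\{m\in\C^n:\ \sum m_b\varepsilon_b\in\langle A\rangle_d\Big\}$$
has dimension one.
\end{defn}

We always work at a general point of $U$, and we freely replace $U$ by a smooth irreducible variety that dominates it. Thus we may assume that Hilbert functions, multiplicities and incidences are constant, and that any curve chosen for the general member depends algebraically on $u$. If $\delta$ is a tangent vector, $\delta b,\delta F,\dots$ denote derivatives in the direction $\delta$.

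\begin{lem}\label{simple}
Let $k\ge-1$. Suppose that a family has $F\ne0$ and size at least $n-k$. Then there is a simple family over $A$, of some length $n'$ and size at least $n'-k$, whose general member is a subset of some $B(u)$.
\end{lem}
\begin{proof}
After passing to a subset and changing the coefficients, we may assume that $B$ is independent in degree $d$. The spaces $M(B)$ form a vector bundle, of rank $\kappa$ say, on an open part of the variety $\mathcal B\subset(\C^2)^n$ swept out by $B$. The map $\Phi(B,m)=\sum m_b\varepsilon_b$ on this bundle has generic rank at least $n-k$.

Fix a general $B$. The differential of $\Phi$ at $(B,m)$ is injective on the fibre $M(B)$, with image independent of $m$. Modulo this image, it is given by a matrix of linear forms in $m$, of generic rank $\nu\ge n-k-\kappa$. Let $f$ be a non-zero minor of order $\nu$. At any $m$, the matrix has rank at least $\nu-\mult_mf$. By Lemma \ref{vertex}, there is $m$ of minimal support, of cardinality $n'$, at which this rank is at least $n'-1-k$.

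Since $B$ is general, the vectors whose support is contained in $\supp m$ form a line subbundle near $B$. On it, $\Phi$ has rank at least $n'-k$. This is the required family.
\end{proof}

Put $T=\bigoplus_{b\in B}T_b\Pj^2$, and let $D\subset T$ be the tangent space to $\mathcal B$. We pair $T^*=\bigoplus_b T^*_b\Pj^2$ with $T$ by
$$\langle w,v\rangle=\sum_{b\in B}\mu_b\,w_b(v_b).$$
Polynomials act on $T$ and $T^*$ through their values on $B$. A form $f$ has a gradient $\nabla f=(df_b)_b\in T^*$. A form singular along $B$ has a Hessian $H=\bigoplus H_b:T\to T^*$. Notice that a simple family of size at least $n-k$ has $\dim D\ge n-1-k$.

\begin{lem}\label{tangent}
For any family, the following hold.
\begin{enumerate}[(i)]
\item $I_{2B}(d)$ annihilates the tangent space to $F(U)$.
\item $\nabla I_{A\cup B}(d)\subset D^\perp$.
\item Suppose that the general $Q\in I_{A\cup2B}(t)$ is non-zero and reduced. Then its Hessian $H$ is injective on $D$, and $HD\subset\nabla I_{A\cup B}(t)$.
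\end{enumerate}
\end{lem}
\begin{proof}
For $f\in I_B(d)$ we have $(\delta F)(f)=\langle\nabla f,\delta B\rangle$, and $\delta F\in\langle A\rangle_d$. This gives (i) and (ii).

For (iii), consider the vector bundle of pairs $(B,Q)$ over $\mathcal B$. A reduced curve has finitely many singular points. So the projection $(B,Q)\mapsto Q$ is generically finite onto its image, hence an immersion at a general point. Let $(\delta B,\delta Q)$ be a tangent vector there. Differentiating the conditions on $Q$, we get
$$\delta Q\in I_{A\cup B}(t),\qquad \nabla\delta Q=-H\,\delta B .$$
If $H\delta B=0$, then $\delta Q\in I_{A\cup 2B}(t)$, so $(\delta B,0)$ is also a tangent vector. Hence $\delta B=0$.
\end{proof}

\begin{lem}\label{residual}
Consider a family of size $m$, and a curve $C=C(u)$ of degree $c$ that divides a non-zero element of $I_A(d)$. If $B\subset C$, then $m\le N_c-1$. Otherwise, along a general fibre of $u\mapsto C(u)$, the sets $B\setminus C$ form a family over $A\setminus C$, of degree $d-c$ and size at least $m-(N_c-1)$.
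\end{lem}
\begin{proof}
By (K), the curve $C$ moves in a projective space of dimension $N_c-1-|A\cap C|$. Passing to a general fibre lowers the size at most by this number. On the fibre, replace $F$ by $C\cdot F$. By Lemma \ref{oncurve}(i), this lowers the size at most by $|A\cap C|$. If $B\subset C$, then $C\cdot F=0$.
\end{proof}

The next result is our main tool.

\begin{prop}\label{key}
Let $k\ge-1$. Every family over $A$ of degree $d$, length $n$ and size at least $n-k$ satisfies
$$I_{A\cup2B}(d-2k-3)=0$$
at its general point.
\end{prop}
\begin{proof}
Put $t=d-2k-3$, and take a counterexample with $d$ minimal. Then $t\geq0$, and by semicontinuity $I_{A\cup2B}(t)\ne0$ for all members. If $F$ were identically zero, then $n\le k<d$, so $B$ would be independent in degree $d$, which is absurd. By Lemma \ref{simple} we may assume that the family is simple. Let $Q\in I_{A\cup2B}(t)$ be general.

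\smallskip
\emph{Step 1: $Q$ is reduced.} If not, by Bertini's theorem there is an irreducible curve $C$, of degree $c$, whose square divides every element of $I_{A\cup2B}(t)$. For any $C'\in I_{B\cap C}(c)$, the form $C'Q/C$ is again in $I_{A\cup2B}(t)$. Since $Q$ has minimal order along $C$, the form $C'$ is proportional to $C$. Therefore
$$|B\cap C|\ge h_{B\cap C}(c)=N_c-1 .$$

If $B\not\subset C$, Lemma \ref{residual} gives a family of degree $d-c$ and size at least $|B\setminus C|-k$. The form $Q/C^2$ shows that it is a counterexample of smaller degree.

If $B\subset C$, the same lemma gives $n-k\le h_B(c)$. So $B$ is independent in degree $c+k+1$, which is at most $d-c-1$ because $2c\le t$. Lemma \ref{oncurve}(ii) gives $F=0$, a contradiction.

\smallskip
\emph{Step 2: almost all the points run along fixed curves.} Let $H$ be the Hessian of $Q$, and put $\Delta=HD$. By Lemma \ref{tangent}, $\dim\Delta=\dim D\ge n-1-k$, and
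$$\Delta\subset R_1\Delta\subset\dots\subset R_{2k+3}\Delta\subset D^\perp .$$
Since $\dim D^\perp-\dim\Delta\le2k+2$, we have $R_i\Delta=R_{i+1}\Delta$ for some $i\leq 2k+2$. This space is stable under all polynomials, so it is the direct sum of its components at the points of $B$.

Let $D_b$ be the projection of $D$ to $T_b\Pj^2$. We have shown that $H_bD_b$ annihilates $D_b$. Put
$$B'=\{b\in B: H_bD_b\ne0\}.$$
For $b\in B'$ we get $\dim D_b=1$, so $b$ runs along a fixed irreducible curve $C_b$. Since $H$ is injective on $D$, the space $D$ embeds in $\bigoplus_{b\in B'}D_b$. Let $\gamma$ be its codimension there, and let $q=|B\setminus B'|$. Then
$$q+\gamma=n-\dim D\le k+1 .$$

\smallskip
\emph{Step 3: $Q$ contains all the curves $C_b$.} For $b\in B'$, let $o_b\ge2$ be the order at $b$ of the restriction of $Q$ to $C_b$. Suppose that the minimum $o$ of these orders is finite, and let $B''\subset B'$ be the set where it is attained.

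Take an analytic arc of pairs $(B,Q)$, with parameter $\tau$, along which all points of $B'$ have non-zero velocity. If $o_b$ is finite, then in a local coordinate $z$ on $C_b$ the form $Q$ restricts to $(z-z_b(\tau))^{o_b}$ times a unit. If $o_b$ is infinite, it restricts to zero. Hence
$$f=\partial_\tau^{\,o-1}Q\,|_{\tau=0}\in I_A(t)$$
vanishes on $B'$, and $df_b$ is non-zero on $D_b$ exactly when $b\in B''$.

Let $g_0$ be a product of $q$ general lines, one through each point of $B\setminus B'$. Since $2q+\gamma\le d-t$, Lemma \ref{tangent}(ii) shows that $\nabla(g_0^2gf)$ annihilates $D$ for all $g\in R_\gamma$. These gradients vanish on $B\setminus B'$. On $\bigoplus_{B'}D_b$ they span a space of functionals supported on $B''$, of dimension $h_{B''}(\gamma)\ge\min\{\gamma+1,|B''|\}$. This dimension is at most $\gamma$, so we obtain all the functionals supported on $B''$. Then $D_b=0$ for $b\in B''$, a contradiction.

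\smallskip
\emph{Step 4: conclusion.} Let $C$ be the reduced union of the curves $C_b$, with $C=1$ if $B'$ is empty. Let $c=\deg C$, and write $Q=CQ'$. The set $A\setminus C$ lies on $Q'$, so it is independent in degree $t-c$. The set $B\setminus C$ has at most $k+1$ points. Hence $(A\cup B)\setminus C$ is independent in degree $t-c+k+1\le d-c$. Comparing the two expressions of $C\cdot F$, we find $B\subset C$.

The points of $B'$ are smooth points of $C$, so $Q'$ vanishes on $B'$. As $\delta b$ is tangent to $C$, for $b\in B'$ we have
$$H_b\,\delta b=dQ'_b(\delta b)\,dC_b=-(\delta Q')(b)\,dC_b .$$
So the values on $B'$ of the forms $\delta Q'\in R_{t-c}$ span a space of dimension $\dim\Delta\geq n-1-k$. Thus $B$ is independent in degree $t-c+k+1\le d-c-1$. Lemma \ref{oncurve}(ii) gives $F=0$, a contradiction.
\end{proof}

\begin{cor}\label{few}
Consider a family of size at least $n$, and a curve $C=C(u)$ of degree $c$. Suppose that some non-zero form of degree at most $d-c-1$ vanishes on $A\setminus C$ and is singular along $B\setminus C$. Then $|B\cap C|<N_c$.
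\end{cor}
\begin{proof}
Otherwise, Lemma \ref{residual} shows that $B\not\subset C$, and gives a family of degree $d-c$ and size at least $|B\setminus C|+1$. This contradicts Proposition \ref{key} for $k=-1$.
\end{proof}

\section{Forms of subgeneric rank}\label{sec:sub}

In this section we prove the following.

\begin{prop}\label{nofamily}
If $d\ge8$ and $3r<N_d$, then every family over $A$ of degree $d$ has size smaller than its length.
\end{prop}

Suppose that some family has size at least its length $n$. By Lemma \ref{simple} we may assume that it is simple. We may also replace $A$ by the set of points that appear with non-zero coefficient in the general $F(u)$. Then
$$n\le r\le\frac{d(d+3)}6,\qquad \dim D\ge n-1 .$$
The set $Z=A\cup B$ carries a unique relation in degree $d$, and all its coefficients are non-zero. In particular $h_Z(d)=r+n-1$. Put $J(t)=I_{A\cup2B}(t)$. By Proposition \ref{key}, $J(d-3)=0$.

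Choose $B_0\subset A$, with $|B_0|\le r-n$, such that $\langle B_0\rangle_d$ and the tangent space to $F(U)$ span $\langle A\rangle_d$. The scheme $Y=B_0\cup2B$ has length at most $r+2n$. By Lemma \ref{tangent}(i), $I_Y(d)\subset I_A(d)$. Multiplying by powers of $x_0$, we get
\begin{equation}\label{Y}
I_Y(t)=J(t)\qquad\text{for } t\le d .
\end{equation}

\begin{prop}\label{G}
There is a reduced curve $G\supset Z$, of degree $e\le d$, with the following properties.
\begin{enumerate}[(i)]
\item $0\neq J(d)\subset(G)$. If $J(d-2)=0$, then also $J(d+1)\subset(G)$.
\item There is a finite scheme $Z'$ of length $r+n-e(d+3-e)$, containing the points of $Z$ at which $G$ is singular, such that for $t\le d+2$
$$V_t:=I_Z(t)/GR_{t-e}\ \cong\ I_{Z'}(t+e-d-3).$$
\end{enumerate}
\end{prop}
\begin{proof}
Since $3(|B_0|+n)<N_d$, there is a non-zero form $Q$ of degree $d$ singular along $B_0\cup B$. By \eqref{Y}, $Q\in J(d)$. With the notation of Section \ref{serre}, write $s_Q=g\sigma$, where $g$ is a form and $\sigma\in H^0(E(e-d-3))$ has a finite, possibly empty, zero scheme $Z'$. Put $G=s\wedge\sigma$, so that $Q=gG$. If $C^2$ divides $G$, then $G/C$ vanishes on $Z$ and $\sigma=Cs_{G/C}$, so $C$ is constant. Thus $G$ is reduced.

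Let $f\in J(t)$, with $t\le d+1$. The section $s_Q$ vanishes on $B_0\cup B$, and $s_f$ vanishes on $B$. Hence
$$s_Q\wedge s_f\in I_Y(t-3)=J(t-3).$$
If $J(t-3)=0$, then $\sigma\wedge s_f=0$. As $Z'$ is finite, $s_f$ is a polynomial multiple of $\sigma$, so $G$ divides $f$. This proves (i).

The length of $Z'$ is $c_2(E(e-d-3))$. The rest of (ii) follows from Section \ref{serre} and from the sequence
$$0\to\mathcal O\xrightarrow{\ \sigma\ }E(e-d-3)\to\mathcal I_{Z'}(2e-d-3)\to0. \qedhere$$
\end{proof}

We now exclude the two cases $e<d$ and $e=d$.

\subsection{Case 1: $e<d$}
Put $j=d-e$. Write $B=B_1\cup B_2$, where $G$ is smooth at the points of $B_1$ and singular at the points of $B_2$. Put $n_i=|B_i|$ and $\rho=h_{B_1}(j)$. By Proposition \ref{G},
$$J(d)=G\cdot I_{B_1}(j),\qquad \rho<N_j .$$
By \eqref{Y}, $h_Y(d)=N_d-N_j+\rho$. So there is an integer $x\ge0$ such that
\begin{equation}\label{x}
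r+2n=N_d-N_j+\rho+x .
\end{equation}
A curve of degree $j$ through $B_1$ meets $Y$ in a scheme of length at least $2n_1$, which imposes at most $N_d-N_e$ conditions in degree $d$. Therefore
\begin{equation}\label{n1}
2n_1-x\le N_d-N_e=ej+\tfrac12j(j+3).
\end{equation}

\begin{claim}\label{fixedG}
Along a general fibre of $u\mapsto G(u)$, the set $B$ moves with at most $\rho$ parameters.
\end{claim}
\begin{proof}
Let $C$, of degree $c\ge0$, be the greatest common divisor of $G$ and of all the elements of $I_{B_1}(j)$. Then $C^2$ divides every element of $J(d)$. If $c\ge1$, Corollary \ref{few} applies. So in any case, by \eqref{N},
$$|B\cap C|\le N_c-1\le N_j-N_{j-c}.$$
When $G$ is fixed, so are $B_2$ and $C$. The points of $B_1\cap C$ contribute at most $N_j-N_{j-c}$ parameters.

The space $I_{B_1\setminus C}(j-c)=I_{B_1}(j)/C$ has dimension $N_j-\rho$, and its general element $g$ meets $G/C$ in a finite set. So $g\in R_{j-c}$ determines $B_1\setminus C$ up to finitely many choices. Counting the pairs $(B_1\setminus C,g)$, we see that $B_1\setminus C$ contributes at most $N_{j-c}-(N_j-\rho)$ parameters.
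\end{proof}

By the claim and generic smoothness, the derivatives $\delta G$ span a subspace of dimension at least $n-1-\rho$ in $I_{A\cup B_2}(e)/\C G$. By (K), $\dim I_A(e)=N_e-r$. So $r+n\le N_e+\rho$. Together with \eqref{x} and \eqref{N}, this gives
\begin{equation}\label{ej}
ej-1\le n\le r\le\min\Big\{N_e-1,\ \frac{d(d+3)}6\Big\}.
\end{equation}
If $j>e$, the inequality $ej\le N_e$ forces $d\le5$. If $j=e$, then $d^2/4-1\le d(d+3)/6$, which forces $d\le7$. Hence $e>j$.

Next we compare $V_e$ with $V_d$. The relation on $Z$ gives $\sum_{b\in B_1}\mu_bg(b)(\delta G)(b)=0$ for all $g\in R_j$. So the values of the forms $\delta G$ on $B_1$ lie in a space of dimension $n_1-\rho$. Therefore
$$\dim V_e\ge(n-1-\rho)-(n_1-\rho)=n_2-1 .$$
On the other hand, by \eqref{x},
$$\dim V_d=N_d-(r+n-1)-N_j=n+1-\rho-x .$$
Put $a=\dim V_e-\dim V_{e-1}$. Remark \ref{hilb}(ii), applied to $Z'$, yields
\begin{align}
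n_2&\le1+\tfrac12a(a+1),\label{a1}\\
aj+\tfrac12j(j+1)&\le\dim V_d-\dim V_e\le n_1+2-\rho-x\qquad\text{if }a>0.\label{a2}
\end{align}

\begin{claim}\label{rho}
We have $\rho\ge N_{j-1}+1$.
\end{claim}
\begin{proof}
Suppose not. By Remark \ref{hilb}(i), either $n_1=\rho$, or $j\geq2$ and $B_1$ lies on a curve of degree $j-1$. In the second case we apply Corollary \ref{few} to this curve, using the form $G$, and we get $n_1<N_{j-1}=j(j+1)/2$.

In both cases $n_1<N_j$, and \eqref{a2} gives $a\le1$. By \eqref{a1}, $n\le N_j+1$. Then \eqref{ej} gives $j(2e-j-3)\le6$. But $e>j$ and $e+j\ge8$. So the left side is at least $10$ for $j=1$, at least $14$ for $j=2$, and at least $3(e-2)\geq9$ for $j\ge3$.
\end{proof}

If $a>0$, then \eqref{a2}, \eqref{n1} and Claim \ref{rho} give
$$a\le\frac e2+\frac{j+3}4+\frac1j-(j+1)\le\frac{e-j+1}2 .$$
The last bound also holds if $a=0$. Moreover $N_j-\rho\le j$, so \eqref{x} and \eqref{n1} give
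\begin{equation}\label{n2}
2n_2=2n-2n_1\ge N_e-j-r .
\end{equation}
Inserting these estimates in \eqref{a1}, we find
$$N_e-j-\frac{d(d+3)}6\le2+\frac{(e-j+1)(e-j+3)}4 .$$
Since $d=e+j$, this is equivalent to
\begin{equation}\label{final}
d^2\le6j^2+6j+21 .
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $j\le2$, then \eqref{final} contradicts $d\ge8$.
\item If $j=3$, then either $e=5$ and $r\le14$, or $e=6$ and $r\le18$. Proposition \ref{G}(ii) gives $n_2\le2r-6e\le0$, while \eqref{n2} gives $n_2>0$.
\item If $j\ge4$, then \eqref{final} gives $d<3j$, and we know that $d>2j$. By \eqref{ej}, the function $\psi(y)=y^2+3y+6-6j(y-j)$ is non-negative at $y=d$. This is impossible: $\psi$ is convex, and both $\psi(2j)=-2j^2+6j+6$ and $\psi(3j)=-3j^2+9j+6$ are negative.
\end{itemize}
So Case 1 does not occur.

\subsection{Case 2: $e=d$}
Now $J(d)=\C G$. So $N_d-1=h_Y(d)\le r+2n\le3r$, and
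$$n=r=\frac{d(d+3)}6 .$$
In particular $3$ divides $d$, and $d\ge9$. Moreover $J(d-1)=J(d-2)=0$, hence $J(d+1)=GR_1$. Thus, for $t\le d+1$, the gradient embeds $V_t$ in $T^*$, compatibly with multiplication by linear forms. We identify $V_t$ with its image. We have $\dim V_d=r+1$ and $V_d\subset D^\perp$. Therefore
$$\dim D=r-1,\qquad V_d=D^\perp .$$

Let $H$ be the Hessian of $G$. The space $K=HT\subset T^*$ is stable under polynomials. It carries the non-degenerate symmetric form $(Hv,Hv')=\langle Hv,v'\rangle$, for which polynomials are self-adjoint. From here on, orthogonal complements are taken in $K$. Put $\Delta=HD$ and $W_t=V_t\cap K$. By Lemma \ref{tangent}(iii),
$$\dim\Delta=r-1,\qquad\Delta\subset W_d=\Delta^\perp .$$
So $\Omega=W_d/\Delta$ is a non-degenerate quadratic space of dimension at most two.

Let $\Omega'\subset\Omega$ be the image of $R_1W_{d-1}$. Choose a general basis $\ell_0,\ell_1,\ell_2$ of $R_1$, and let $\varphi_i:W_{d-1}\to\Omega$ be multiplication by $\ell_i$. Since $\dim\Omega'\le2$, the images of $\varphi_0$ and $\varphi_1$ span $\Omega'$.

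\begin{claim}\label{sat}
If $w\in K$ and $\ell_0w,\ell_1w\in W_d$, then $w\in W_{d-1}$.
\end{claim}
\begin{proof}
Write $\ell_iw=\nabla f_i$ with $f_i\in I_Z(d)$. Then $\ell_1f_0-\ell_0f_1\in J(d+1)\subset(G)$. Since $\ell_0,\ell_1$ is a regular sequence modulo $G$, we have $f_0\equiv\ell_0f$ modulo $G$ for some $f\in R_{d-1}$. The line $\ell_0$ misses $Z$. So $f\in I_Z(d-1)$ and $\nabla f=w$.
\end{proof}

\begin{claim}\label{Lambda}
For $\Lambda=W_d$, or for $\Lambda$ equal to the preimage of $\Omega'$ in $W_d$, we have
$$\ell_2\Lambda\subset\ell_0\Lambda+\ell_1\Lambda .$$
\end{claim}
\begin{proof}
By duality, we must show that, for $w\in K$, the conditions $\ell_0w,\ell_1w\in\Lambda^\perp$ imply $\ell_2w\in\Lambda^\perp$. For both choices we have $\Lambda^\perp\subset W_d$, so any such $w$ lies in $W_{d-1}$ by Claim \ref{sat}.

If $\ker\varphi_0\cap\ker\varphi_1\subset\ker\varphi_2$, then $\Lambda=W_d$ works, because $\Lambda^\perp=\Delta$.

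Otherwise, take $w_0\in W_{d-1}$ with $\varphi_0w_0=\varphi_1w_0=0$ and $v=\varphi_2w_0\ne0$. For $w\in W_{d-1}$ and $i=0,1$,
$$(v,\varphi_iw)=(\ell_2w_0,\ell_iw)=(\ell_iw_0,\ell_2w)=0 .$$
So $v\in\Omega'$ is orthogonal to $\Omega'$. It follows that $\dim\Omega=2$ and that $\Omega'$ is an isotropic line. Its preimage $\Lambda$ satisfies $\Lambda^\perp=\Lambda\supset R_1W_{d-1}$, which gives the assertion.
\end{proof}

Let $\widetilde\Lambda\subset I_Z(d)$ be the preimage of $\Lambda$. It contains $G$ and has dimension at least $r$. Let $C$, of degree $c\geq0$, be the greatest common divisor of its elements. The two candidates for $\Lambda$ do not depend on the $\ell_i$. So we may assume that the line $\ell_0$ misses the isolated base points of $\widetilde\Lambda$, and that it meets $G$ in a set $\Gamma$ of $d$ distinct points.

By Claim \ref{Lambda}, $\ell_2\widetilde\Lambda\subset\ell_0\widetilde\Lambda+\ell_1\widetilde\Lambda+GR_1$. So the restriction of $\widetilde\Lambda$ to $\Gamma$ is stable under the function $\ell_2/\ell_1$, which separates the points of $\Gamma$. Hence this restriction consists of all functions vanishing on $\Gamma\cap C$. As $G\in\widetilde\Lambda$, the restriction of $\widetilde\Lambda$ to the line $\ell_0$ has dimension $d-c+1$.

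Now $\widetilde\Lambda/C\subset I_{Z\setminus C}(d-c)$. By Remark \ref{hilb}(ii), $Z\setminus C$ is independent in degree $d-c$. But applying $C$ to the relation on $Z$ gives a relation in degree $d-c$ that involves every point of $Z\setminus C$. Therefore $Z\subset C$.

By (K) we get $r<N_c$. We also have $r\le\dim\widetilde\Lambda\le N_{d-c}$. One of $c$ and $d-c$ is at most $d/2$, so
$$\frac{d(d+3)}6=r\le\frac{(d+2)(d+4)}8 .$$
This is false for $d\ge9$. So Case 2 does not occur, and Proposition \ref{nofamily} is proved. \qed

\section{The case of non-empty intersection and the main theorems}\label{sec:int}

A second decomposition may share points with $A$. We reduce to the previous sections by subtracting the common terms, as in \cite{AC1,AC2}.

\begin{lem}\label{split}
Suppose that $A$ is independent in degree $d$ and that $\dim\Theta_A\ge r-k$. Then there are a subset $B_0\subset A$ and a family over $A$, of length $n\le r-|B_0|$, such that $F(U)+\langle B_0\rangle_d$ has dimension at least $r-k$. In particular, the family has size at least $n-k$.
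\end{lem}
\begin{proof}
The expressions in the definition of $\Theta_A$ are parametrized by finitely many smooth irreducible varieties, on each of which the length and the intersection $B_0$ of the support with $A$ are constant. One of these varieties has an image of dimension at least $r-k$ in $\langle A\rangle_d$. On it, delete the terms supported on $B_0$.
\end{proof}

\begin{thm}\label{main}
Let $A=\{L_1,\dots,L_r\}\subset\Pj^2$ have maximal Kruskal's ranks. Assume that
$$3r<\binom{d+2}2,\qquad(d,r)\ne(6,9).$$
Then $\Theta_A$ is a proper closed subset of $\langle A\rangle_d$. Every form
$$F=\lambda_1L_1^d+\dots+\lambda_rL_r^d\notin\Theta_A$$
with all $\lambda_i\neq0$ has rank $r$, and $A$ is its unique minimal decomposition.
\end{thm}
\begin{proof}
Since $r<N_d$, the set $A$ is independent in degree $d$. So the last assertion follows from the definition of $\Theta_A$. For $d\le7$, Theorem \ref{range} shows that $\Theta_A$ lies in the union of the hyperplanes $\lambda_i=0$. For $d\ge8$, if $\Theta_A=\langle A\rangle_d$, then Lemma \ref{split} with $k=0$ contradicts Proposition \ref{nofamily}.
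\end{proof}

\begin{thm}\label{codim}
Let $A\subset\Pj^2$ be a set of $r$ points with maximal Kruskal's ranks, and let $k\ge0$. If $3r+k<N_{d-2k-3}$, then $\Theta_A$ is empty or has codimension greater than $k$ in $\langle A\rangle_d$.
\end{thm}
\begin{proof}
Otherwise, take the family of Lemma \ref{split}. By Lemma \ref{tangent}(i), $I_{B_0\cup2B}(d)$ annihilates a subspace of $\langle A\rangle_d$ of codimension at most $k$. So $A$ imposes at most $k$ conditions on $I_{B_0\cup2B}(t)$, for every $t\le d$. For $t=d-2k-3$, this space has dimension at least $N_t-3r>k$. Hence $I_{A\cup2B}(t)\ne0$, which contradicts Proposition \ref{key}.
\end{proof}

In particular, for fixed $\eta>0$ and $r\le(1-\eta)N_d/3$, the codimension of $\Theta_A$ grows at least linearly with $d$, uniformly in $A$.

\section{An effective version and examples}\label{sec:ex}

\subsection{Choosing the coefficients}
\begin{cor}\label{eff}
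Under the assumptions of Theorem \ref{main}, $\Theta_A$ lies in a hypersurface of $\langle A\rangle_d$ of degree at most $d^{4r}$. Hence, if the $\lambda_i$ are chosen independently and uniformly in $\{1,\dots,M\}$, then $\sum\lambda_iL_i^d$ is identifiable of rank $r$ with probability at least $1-d^{4r}/M$.
\end{cor}
\begin{proof}
Let $X\subset\C^{3r}\times\C^r$ be the set of $(L'_1,\dots,L'_r,\lambda)$ such that $\sum (L_i')^d=\sum\lambda_iL_i^d$. By B\'ezout's inequality \cite{HS}, the degrees of its irreducible components add up to at most $d^{4r}$. Let $X^\circ$ be the open subset where some $L'_i$ is a multiple of none of $L_1,\dots,L_r$. The closure of its projection to $\C^r$ contains $\Theta_A$, and is contained in $\Theta_A\cup\{\lambda_1\cdots\lambda_r=0\}$. So it is a proper closed set of total degree at most $d^{4r}$, and it lies in a hypersurface of at most that degree. The last assertion is the Schwartz--Zippel lemma.
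\end{proof}

\subsection{Examples}
\begin{exa}
Take $L_i=x+iy+i^{d+1}z$, for $i=1,\dots,r$, with $3r<N_d$ and $(d,r)\ne(6,9)$. A non-zero form of degree $t\le d$ restricts on the curve $(1,\tau,\tau^{d+1})$ to a non-zero polynomial in $\tau$. By Descartes' rule of signs, any $N_t$ points of this curve with $\tau>0$ are independent in degree $t$. So the $L_i$ have maximal Kruskal's ranks, and Theorem \ref{main} applies. As $\Theta_A$ is defined over $\mathbb Q$, the form
$$\sum_{i=1}^r\lambda_i\,(x+iy+i^{d+1}z)^d$$
is identifiable of rank $r$ whenever the $\lambda_i$ are algebraically independent over $\mathbb Q$. By Corollary \ref{eff}, the same holds for most integer coefficients with $O(d^2\log d)$ digits. For $d=20$ the generic rank is $77$. Theorem \ref{range} stops at $r=64$, while Theorem \ref{main} reaches $r=76$.
\end{exa}

\begin{rem}
The hypotheses of Theorem \ref{main} cannot be removed. If $3r\ge N_d$, the conclusion fails for general $A$ unless $d=1$ or $d=5$ \cite{GM}. It also fails for general $A$ when $(d,r)=(6,9)$ \cite{COVa}. Finally, the examples in \cite[Section 3]{AC1} show that special coefficients must be excluded at the first rank beyond Theorem \ref{range}, and that maximality of the Hilbert function of $A$ cannot replace maximality of the Kruskal's ranks.
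\end{rem}

\end{document}
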